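# Spontaneous symmetry breaking: the average time between two flips of an exclusion process at positive exit rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-species totally asymmetric exclusion process on an open chain of $N$ sites flips between two states of broken symmetry when the exit rate $\beta$ is small. Godrèche, Luck, Evans, Mukamel, Sandow and Speer computed the average time between flips for a random walk which describes the limit $\beta\to0$ at fixed $N$. We prove that the flipping time of the exclusion process itself equals that of the walk up to a factor $e^{O(\beta N)}$, uniformly in $N$ and in small $\beta$. At fixed $\beta$ this determines the exponential growth rate up to an error $O(\beta)$, so that the limits $N\to\infty$ and $\beta\to0$ commute. When $\beta N\to0$ it gives the complete asymptotic law, with a prefactor expressed through a theta constant. The flipping time is also shown to be asymptotically exponentially distributed.

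## 1 Introduction

A driven chain with short range dynamics can break a symmetry which an equilibrium chain would preserve. The standard example is the *bridge model* of Evans, Foster, Godrèche and Mukamel [1]. Each of the sites $1,\dots,N$ carries a positive particle, a negative particle or a hole. Neighbours exchange according to
$$+\,0\to0\,+,\qquad 0\,-\to-\,0,\qquad +\,-\to-\,+$$
at rates $1$, $1$ and $q$. At site 1 the moves $0\to+$ and $-\to0$ have rates $\alpha$ and $\beta$. At site $N$ the moves $0\to-$ and $+\to0$ have rates $\alpha$ and $\beta$.

Let $\oplus$ and $\ominus$ be the configurations filled with positive and with negative particles. The *flipping time* $T$ is the time needed to reach $\ominus$ from $\oplus$.

Godrèche et al. [2] observed that for $\beta\to0$ the dynamics reduces to a random walk in a quarter plane, the *toy model*. They found that its average flipping time behaves as $\langle T_0\rangle\approx LN^{3/2}e^{N\mu}$, and they computed the *mass* $\mu$. Van Leeuwaarden and Raschel [3] later proved the corresponding asymptotics for a class of walks, and gave an exact expression for the constant.

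These results concern the walk. The coupling theorem of [2, Appendix A] compares the two models over $n$ steps when $\beta n^2\to0$ and $\beta Nn\to0$. It therefore reaches the time of a flip only if $\beta$ is exponentially small in $N$. At fixed $\beta$ the flips have been studied by simulation [1, 4]. Großkinsky, Schütz and Willmann [5] proved an exponential lower bound on the lifetime for a different model, with deterministic bulk motion.

The purpose of this paper is to obtain the flipping time of the original process. Define $\sigma>0$ by $\cosh\sigma=1+1/\alpha$, and set
$$\mu=\ln\frac{2}{1+\sqrt{2\alpha/(1+2\alpha)}},\qquad L=\frac{8\sqrt\pi\,(1+\alpha)^2}{\sqrt{1+2\alpha}\,\cosh(\sigma/4)\,\vartheta^4},\qquad \vartheta=\sum_{n\in\mathbb Z}e^{-\sigma(n+1/2)^2/2}.\tag{1.1}$$
This $\mu$ is the mass of [2]. Throughout, $\alpha,q>0$ are arbitrary and fixed. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\alpha$ and $q$.

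**Theorem 1.** *There is $\beta_0>0$ such that, for all $0<\beta\le\beta_0$ and all $N\ge3$,*
$$e^{-C\beta N}\le\frac{2\beta\langle T\rangle}{\langle T_0\rangle}\le e^{C\beta N}.\tag{1.2}$$
*Consequently*
$$\langle T\rangle=\frac{L}{2\beta}\,N^{3/2}\exp\big(N\mu+O(\beta N+1/N)\big).\tag{1.3}$$

At fixed $\beta$, the upper and lower limits of $N^{-1}\ln\langle T\rangle$ thus both lie within $C\beta$ of $\mu$. If $\beta N\to0$, eq. (1.3) is an exact asymptotic equivalent. The proof also describes the long lived states and the law of $T$.

**Theorem 2.** *Let $\beta\le\beta_0$, and let $n_\pm$ be the particle numbers.*

(i) *In the steady state, $\mathrm{Prob}[\max(n_+,n_-)\le N-l]\le e^{C(\beta N+1)-cl}$ for $0\le l\le N$.*

(ii) *As $N\to\infty$, the law of $T/\langle T\rangle$ converges to the exponential law of mean 1, uniformly in $\beta$.*

Section 2 couples the two models, and section 3 collects the properties of the walk. Section 4 proves (1.2) for small $\beta N$. Section 5 treats the general case, where many particles may be in transit at once. The estimates on particle motion are proved in Appendix A, and a Lyapunov function is constructed in Appendix B.

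## 2 Definition of the toy model and of the coupling

### 2.1 The toy model

As in [2], put
$$a=\frac1{2(1+\alpha)},\qquad b=\frac{\alpha}{2(1+\alpha)},\qquad a+b=\frac12 .$$
We also write $\rho=ab/2$ and $r=\min(1,q,\alpha)$.

The walk $(j,k)$ takes the steps $\mathrm W=(-1,0)$ and $\mathrm S=(0,-1)$ with probability $a$ each, and $\mathrm{NW}=(-1,1)$ and $\mathrm{SE}=(1,-1)$ with probability $b$ each.

The *toy state* $(j,k)$ consists, from left to right, of $j$ negative particles, $N-j-k$ holes and $k$ positive particles. We require $j,k\ge1$, apart from the two states $\oplus=(0,N)$ and $\ominus=(N,0)$.

In the toy model, a step onto $j=0$ leads to $\oplus$ and a step onto $k=0$ leads to $\ominus$. From $\oplus$ the step SE leads to $(1,N-1)$, and the other steps have no effect. The quantity $\langle T_0\rangle$ is the mean number of steps from $\oplus$ to $\ominus$.

### 2.2 Rings and marks

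Exits are triggered by a Poisson clock of rate $\beta$ at each end. We call the times of these clocks *rings*.

A hole at site 1 has two possible moves: it is filled at rate $\alpha$, or it exchanges at rate 1 with a negative particle at site 2. These moves can be generated by one clock of rate $1+\alpha$, together with coins showing heads with probability $2b$. As in the coupling of [2], we look ahead, and toss the first coin at the time of the exit. The new hole is then *marked*, as $0^*$ for heads and $0^\circ$ for tails.

A marked hole makes no move until its mark is removed, at rate $1+\alpha$. At that moment:

- $0^*$ becomes $+$;
- $0^\circ$ exchanges with site 2 if that site holds $-$, and otherwise becomes an ordinary hole.

The right end is treated symmetrically. Forgetting the marks gives back the original process. We denote the generator of the marked process by $\mathcal L$.

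Attach a coin to every ring. Rings then occur at total rate $2\beta$, and have independent types W, NW (left end; tails, heads) and S, SE (right end; tails, heads). The probabilities of the types are those of the steps of the walk.

Let $J$ be $n_-$, increased by 1 if site $N$ holds $0^*$. Let $K$ be $n_+$, increased by 1 if site 1 holds $0^*$. A ring which causes an exit moves $(J,K)$ by the step of its type. The only other changes of $(J,K)$ come from *extra entries*, in which an ordinary hole is filled.

Call the left end *ready* if sites $1,2$ hold $-$, and the right end ready if sites $N-1,N$ hold $+$. Suppose that we start from a toy state with $j,k\ge1$, and that every ring finds its own end ready. Then no ordinary hole ever occupies an end site, so $(J,K)$ follows the walk exactly.

### 2.3 Three estimates

The following lemmas hold for small $\beta$ and are proved in Appendix A. To *relax* means to reach a toy state. Each statement has a mirror image, obtained by exchanging the two signs and the two ends.

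**Lemma 1.** *With the rings switched off, any configuration relaxes in mean time at most $CN$. Hence it relaxes before the next ring with probability at least $e^{-C\beta N}$.*

**Lemma 2.** *Start from the toy state $(j,k)$ and let $1\le l\le k$. With probability at least $e^{-C(\beta N+l)}$, the next $l$ rings are exits of type SE, no positive particle enters, and the system relaxes before the following ring. The state reached is $(j+l,k-l)$ if $l<k$, and $\ominus$ if $l=k$.*

**Lemma 3.** *Let $\omega=(j_i,k_i)_{0\le i\le n}$ be a path of the walk, of probability $P_0(\omega)$, with all $j_i,k_i\ge3$. Start from the toy state $(j_0,k_0)$. With probability at least*
$$P_0(\omega)\exp\Big\{-C\beta(n+N)-Ce^{C\beta N}\sum_{i=0}^n(\rho^{j_i}+\rho^{k_i})\Big\},\tag{2.1}$$
*the next $n$ rings have the types of $\omega$, the pair $(J,K)$ follows $\omega$, and the system relaxes to $(j_n,k_n)$ before the following ring.*

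## 3 The toy model as a random walk

Let $\zeta$ be the first time at which the walk meets an axis, and let $u(j,k)$ be its mean. Let $h(j,k)$ be the probability that this axis is $k=0$. We write $\varepsilon_N=h(1,N-1)$.

By translation of paths, $h$ increases with $j$ and decreases with $k$. Conditioning on a first step SE gives, for $j,k\ge1$,
$$h(j+1,k-1)\le b^{-1}h(j,k),\qquad h(j,k)\ge b^k.\tag{3.1}$$

### 3.1 The average time between two flips

The order of magnitude of $\varepsilon_N$ is known from [2, 3]. To obtain the constant in the form (1.1), we solve the functional equation of [2] by the iterated kernel method [6]; see also [7].

Put $V(x)=\sum_{k\ge0}h(1,k)x^{k+1}$. Multiply the harmonic equation for $h$ by $x^ky^j$, sum over $j,k\ge1$, and use $h(j,k)+h(k,j)=1$. For $0<x,y<1$ this gives
$$\Big[1-a(x+y)-b\Big(\frac xy+\frac yx\Big)\Big]\sum_{j,k\ge1}h(j,k)x^ky^j=b\Big[V(y)-V(x)+\frac{x-y+xy/\alpha}{1-y}\Big].$$
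The bracket on the left vanishes for $x=x(s)$ and $y=x(s+1)$, where
$$\frac1{x(s)}=\frac12+\frac{\cosh\sigma s}{2\cosh(\sigma/2)}.$$
At these points the last fraction on the right equals $2\sinh\sigma/\sinh\sigma(s+\frac12)$. Summing over $s,s+1,\dots$ and using $V(0)=0$, we find for $s>1/2$
$$V(x(s))=2\sinh\sigma\sum_{n\ge0}\frac1{\sinh\sigma(s+n+\frac12)}.\tag{3.2}$$

The right side is analytic in $e^{-\sigma s}$ for $|e^{-\sigma s}|<e^{\sigma/2}$. As a function of $x$, the variable $e^{-\sigma s}$ continues analytically, with modulus less than 1, to the plane cut along $[x_1,\infty)$, where $x_1=x(0)=e^\mu$. Near $x_1$, $s$ is an analytic function of $\sqrt{1-x/x_1}$, with
$$\sigma s\approx2\cosh(\sigma/4)\sqrt{1-x/x_1}.$$

With $t_n=(n+\frac12)\sigma$, Jacobi's four square identity gives
$$\sum_{n\ge0}\frac{\cosh t_n}{\sinh^2t_n}=2\sum_{i,l\ \mathrm{odd}}l\,e^{-il\sigma/2}=\frac{\vartheta^4}{8},$$
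where $i$ and $l$ are positive. The coefficient of $\sqrt{1-x/x_1}$ in $V$ is therefore $-\frac12\vartheta^4\sinh\sigma\cosh(\sigma/4)$. Singularity analysis [8, ch. VI] yields
$$\varepsilon_N=\frac{\vartheta^4\sinh\sigma\,\cosh(\sigma/4)}{4\sqrt\pi}\,N^{-3/2}e^{-N\mu}\big(1+O(1/N)\big).\tag{3.3}$$

The process $j_n+an$ is a martingale, so $u(j,k)\le j/a$ and $u(1,N-1)=1/a+O(N\varepsilon_N)$. The renewal equation of [2] then reads
$$\langle T_0\rangle=\frac{1/b+u(1,N-1)}{\varepsilon_N}=LN^{3/2}e^{N\mu}\big(1+O(1/N)\big).\tag{3.4}$$
Thus (1.2) implies (1.3). For $a\to0$, eq. (1.1) gives $L\approx2/\sqrt{\pi^3a}$, which is the value found in [2] in the continuum limit.

### 3.2 The conditioned walk

**Lemma 4.** *Start the walk at $(j,k)$, with $j,k\ge1$ and $j+k\le N$, and condition it to reach $k=0$ first. Then*
$$E\,\zeta\le N/a,\qquad E\sum_{n<\zeta}(\rho^{j_n}+\rho^{k_n})\le C.$$

*Proof.* Conditioning multiplies each transition probability by the corresponding ratio of values of $h$. By monotonicity, the step S has probability at least $a$. It lowers $j+k$, which never increases. This proves the first bound.

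Similarly, $k$ decreases with probability at least $1/2$ and increases with probability at most $b<1/2$. The mean number of visits to any row is therefore at most $1/a$.

Next consider the column $j=1$. From $(1,k)$, only the points $(1,k')$ with $k'\le k$ can be reached in this column. The unconditioned walk reaches the row $k'$ before the axis $j=0$ with probability $h(1,k-k')$. It visits any given point at most $1/(2a)$ times on average. So the mean number of visits of the conditioned walk to column 1 is at most
$$\frac1{2a}\sum_{k'=1}^k\frac{h(1,k-k')\,h(1,k')}{h(1,k)}.$$
By (3.3), this is bounded uniformly in $k$.

From $(i,k)$, the conditioned walk makes $i-1$ consecutive steps W with probability $a^{i-1}h(1,k)/h(i,k)\ge(ab)^{i-1}$. Hence the mean number of visits to column $i$ is at most $C(ab)^{-i}$. Multiply by $\rho^i$ and sum over $i$. ∎

Put $\psi(j,k)=1/N+\rho^j+\rho^k$, and let $P$ be the transition operator of the walk. Let $w$ be $h$ times the conditioned mean of $\sum_{n<\zeta}\psi(j_n,k_n)$. On the toy states, Lemma 4 gives
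$$0\le w\le Ch,\qquad w(\oplus)=w(\ominus)=0,\qquad(P-1)w=-\psi h\quad(j,k\ge1).\tag{3.5}$$

## 4 The limiting case of small $\beta N$

In this section $\beta N$ is smaller than a suitable constant.

### 4.1 Episodes

An *episode* starts in a toy state $x=(j,k)\neq\ominus$, waits for a ring, and ends as soon as the system is again in a toy state, say $Y$. Let $\nu$ be the number of rings in the episode. Let $X$ be the state of the toy model after the same $\nu$ steps, stopped at $\ominus$. By Lemma 1, each ring is followed by another ring of the same episode with conditional probability at most $C\beta N$.

We claim that
$$E[b^{-\nu};\,Y\ne X]\le C\beta N\,\psi(j,k).\tag{4.1}$$

If $\nu=1$, then $Y=X$ by inspection of the rules. The event $\nu\ge\max(2,\min(j,k))$ contributes at most
$$\sum_{l\ge\max(2,\min(j,k))}b^{-l}(C\beta N)^{l-1}\le C\beta N\rho^{\min(j,k)}.$$

If $2\le\nu<\min(j,k)$, then $Y\neq X$ requires some ring, say the $(i+1)$th, to find its end not ready. After $i$ rings, the two rightmost positive particles still belong to the initial block. They have at most $i$ sites without a $+$ on their right. With the rings off, the right end therefore becomes ready in mean time at most $Ci$, and so does the left end. The conditional probability of the failure is thus at most $Ci\beta$. This case contributes at most
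$$\sum_{l\ge2}b^{-l}\,Cl^2\beta\,(C\beta N)^{l-2}\le C\beta,$$
which proves (4.1).

We also have, for $Z=X$ and for $Z=Y$,
$$h(Z)\le b^{-\nu}h(\max(j,1),k).\tag{4.2}$$
For $\nu\ge k$ this follows from the second inequality in (3.1). For $\nu<k$, the leftmost of the initial positive particles stays in the system. No hole can pass it from the left, so only holes created at the right end can become negative particles. Hence $Z=(j',k')$ has $j'\le j+\nu$ and $k'\ge k-\nu$, and (3.1) applies again.

### 4.2 Comparison of the flipping times

The mean number of toy steps needed to reach $\ominus$ is $D=u+\langle T_0\rangle(1-h)$. By (3.3), $h(j,k)\ge h(1,N-j)\ge cj\varepsilon_N$. Therefore $u\le C\langle T_0\rangle h$.

For $0<\delta\le1$ set $\Phi_\pm=D\pm\delta\langle T_0\rangle w$. These functions equal $\langle T_0\rangle$ at $\oplus$ and vanish at $\ominus$. By (3.5), with $P$ now the transition operator of the toy model,
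$$|\Phi_\pm-\langle T_0\rangle|\le C\langle T_0\rangle h,\qquad(P-1)\Phi_\pm=-1\mp\delta\langle T_0\rangle\psi h+O(\delta).\tag{4.3}$$
The second relation holds away from $\ominus$. The term $O(\delta)$ occurs only at $\oplus$, where $h=0$.

From (4.1)–(4.3) and $\langle T_0\rangle\varepsilon_N\le C$ we get
$$|E\Phi_\pm(Y)-E\Phi_\pm(X)|\le C_1\beta N\big(\langle T_0\rangle\psi(x)h(x)+1\big),\tag{4.4}$$
with $C_1$ independent of $\delta$. Choose $\delta=C_1\beta N$.

The type of a ring is independent of the past, so optional stopping applies to (4.3) at step $\nu$. The term $\delta\langle T_0\rangle\psi h$ from the first step offsets the main part of (4.4). The analogous terms from later steps have the favourable sign. Since $1\le E\nu\le1+C\beta N$, we obtain
$$\Phi_+(x)-E\Phi_+(Y)\ge1-C\beta N,\qquad\Phi_-(x)-E\Phi_-(Y)\le1+C\beta N.$$

Summing over episodes shows that their mean number before $T$ is $\langle T_0\rangle(1+O(\beta N))$. Each contains $1+O(\beta N)$ rings on average. The mean number of rings before $T$ is $2\beta\langle T\rangle$. This proves (1.2) for small $\beta N$.

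## 5 The general case

We now take $\beta\le\beta_0$ and $N\ge N_0$, with $\beta_0$ small and $N_0$ large. The symbol $\Lambda$ stands for a quantity $e^{C(\beta N+1)}$, where $C$ may change from line to line. Put
$$m=\lceil C_0(\beta N+1)\rceil.$$
The constant $C_0$ is large enough for Lemma 5 below, and for the factor $e^{C\beta N}$ in (2.1) to be at most $\rho^{-m}$. We may assume $3\le m<N/3$.

An *attempt* starts at $\oplus$ and ends at the first visit to $\{\oplus,\ominus\}$ after leaving $\oplus$. Let $T_c$ be its duration, and $p_c$ the probability that it ends at $\ominus$. Then
$$\langle T\rangle=\langle T_c\rangle/p_c,\qquad\langle T_c\rangle\ge1/\beta.\tag{5.1}$$

### 5.1 Following the walk

We first construct successful attempts.

1. By Lemma 2, the system goes from $\oplus$ to $(m+1,N-m-1)$ with probability at least $1/\Lambda$.
2. Consider the paths from this point which reach $k=m$ before $j=m$. Their total weight is $h(1,N-2m-1)\ge\varepsilon_N$. Apply Lemma 4 to the walk translated by $(m,m)$. The exponent in (2.1) then has conditional mean at least $-C(\beta N+1)$. By Jensen's inequality, the system follows one of these paths and relaxes with probability at least $\varepsilon_N/\Lambda$.
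3. By Lemma 2 with $l=m$, it then reaches $\ominus$ with probability at least $1/\Lambda$.

Therefore
$$p_c\ge\varepsilon_N/\Lambda.\tag{5.2}$$

The same lemmas bound two return times. Let $\Theta$ be the largest mean time needed to reach $\{\oplus,\ominus\}$, over all initial configurations. From any configuration, let the system relax, follow the walk until $\min(j,k)\le m$, and finish with Lemma 2 or its mirror image. By Lemma 4, its mirror image and Markov's inequality, paths of total weight at least $1/2$ have length at most $CN$ and exponent at least $-C(\beta N+1)$ in (2.1). So $\{\oplus,\ominus\}$ is reached within $CN$ rings with probability at least $1/\Lambda$. Repeating such trials gives
$$\Theta\le\Lambda N/\beta.\tag{5.3}$$

If $K>N-m$, relaxation leads to a toy state with $j<m$. The mirror image of Lemma 2 then gives $\oplus$ before the $m$th ring, with total probability at least $1/\Lambda$. Starting a new trial at each return to the set $K>N-m$, we get
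$$E\int_0^{T_c}\mathbf 1\{K>N-m\}\,dt\le\Lambda/\beta.\tag{5.4}$$

### 5.2 The average time between two flips

We must still show that the exclusion process has no cheaper way to flip than the walk. This is the role of the following lemma, proved in Appendix B.

**Lemma 5.** *There are a constant $\xi>1$ and a function $H\ge b^K$, defined on the configurations with $K\ge m$, such that $H(\oplus)\le\Lambda\varepsilon_N$ and, whenever $K>m$ and $H<\rho^2$,*
$$\mathcal LH\le\begin{cases}\beta\Lambda\,\varepsilon_N&\text{if }K>N-m,\\-c\beta\,\varepsilon_N\,\xi^{N-K}&\text{if }K\le N-m.\end{cases}$$

Let $\tau$ be the first time at which $K=m$ or $H\ge\rho^2$. At that time $H\ge1/\Lambda$. Dynkin's formula up to $\min(\tau,T_c)$, together with (5.4), gives
$$\mathrm{Prob}[\tau<T_c]\le\Lambda\varepsilon_N,\qquad E\int_0^{\min(\tau,T_c)}\xi^{N-K}\,\mathbf 1\{K\le N-m\}\,dt\le\Lambda/\beta.\tag{5.5}$$

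A successful attempt has $\tau<T_c$, so $p_c\le\Lambda\varepsilon_N$. By (5.3), the mean time spent after $\tau$ in an attempt is at most $\Lambda N\varepsilon_N/\beta$, and $N\varepsilon_N$ is bounded. With (5.4) and (5.5), this gives $\langle T_c\rangle\le\Lambda/\beta$.

Combining these bounds with (5.1), (5.2) and (3.4), we obtain
$$1/\Lambda\le2\beta\langle T\rangle/\langle T_0\rangle\le\Lambda.$$
In the range not covered by section 4, $\beta N$ is bounded below, so $\Lambda\le e^{C\beta N}$. In that range $N\ge N_0$ holds automatically if $\beta_0$ is small. This completes the proof of Theorem 1.

### 5.3 The stationary measure and the law of $T$

By symmetry and renewal, the stationary probability of $\max(n_+,n_-)\le N-l$ is the mean time spent in this set during an attempt, divided by $\langle T_c\rangle$. On this set $K\le N-l+1$. For $l>m$, eqs. (5.1), (5.3) and (5.5) bound the probability by $\Lambda(\xi^{-l}+N\varepsilon_N)$. This proves Theorem 2(i), since the cases $l\le m$ and $N<N_0$ are covered by enlarging $C$.

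Put $\Theta'=\Theta+1/\beta$. The mean remaining duration of an attempt never exceeds $\Theta'$, so $\langle T_c^2\rangle\le2\Theta'\langle T_c\rangle$. Also $\Theta'/\langle T\rangle\le\Lambda N\varepsilon_N$, which tends to 0 uniformly in $\beta$ if $\beta_0$ is small.

Fix $y>0$ and let $v=y/\langle T\rangle$. The second moment bound and the Cauchy–Schwarz inequality give
$$1-Ee^{-vT_c}=yp_c(1+o(1)),\qquad E[e^{-vT_c};\text{success}]=p_c(1+o(1)).$$
By renewal, $Ee^{-vT}$ is the second of these quantities divided by their sum. It tends to $1/(1+y)$, which proves Theorem 2(ii).

## 6 Conclusion

The law $LN^{3/2}e^{N\mu}$ of [2] governs the exclusion process itself, for all entrance and exchange rates. Each of the $O(N)$ exits which make up a flip changes its probability by a factor $1+O(\beta)$, and the particles in transit cost one further factor $e^{O(\beta N)}$. The exchange rate $q$ enters only through these corrections.

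Three questions remain open here. We have not proved that $N^{-1}\ln\langle T\rangle$ converges at fixed $\beta$. We have not computed the term of order $\beta$ in the mass. Finally, $\beta_0$ is not explicit, and the method does not locate the critical exit rate.

## References

[1] Evans M. R., Foster D. P., Godrèche C. and Mukamel D., Phys. Rev. Lett. **74**, 208 (1995); J. Stat. Phys. **80**, 69 (1995).

[2] Godrèche C., Luck J. M., Evans M. R., Mukamel D., Sandow S. and Speer E. R., J. Phys. A **28**, 6039 (1995); cond-mat/9509109.

[3] van Leeuwaarden J. S. H. and Raschel K., *Random walks reaching against all odds the other side of the quarter plane*, arXiv:1104.3034.

[4] Arndt P. F., Heinzel T. and Rittenberg V., *First-order phase transitions in one-dimensional steady states*, cond-mat/9706114.

[5] Großkinsky S., Schütz G. M. and Willmann R. D., *Rigorous results on spontaneous symmetry breaking in a one-dimensional driven particle system*, cond-mat/0612004.

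[6] Mishna M. and Rechnitzer A., Theor. Comput. Sci. **410**, 3616 (2009).

[7] Hoang V. H., Raschel K. and Tarrago P., *Harmonic functions for singular quadrant walks*, arXiv:2208.00477.

[8] Flajolet P. and Sedgewick R., *Analytic Combinatorics*, Cambridge University Press (2009).

[9] Gärtner J., Stoch. Proc. Appl. **27**, 233 (1988).

## Appendix A

This appendix proves Lemmas 1–3. Both appendices use sums of exponential weights in which a blocked particle is controlled by the particle blocking it. This device is in the spirit of Gärtner's transformation [9].

### A.1 A chain of queues

Let $\ell_1,\dots,\ell_n\in\{0,\dots,n'\}$ be non-increasing in time. Suppose that, whenever $\ell_i\ge1$, one of the following holds:

- $\ell_i$ decreases at rate at least $r'$;
- $i\ge2$, $\ell_{i-1}\ge1$ and $\ell_i\le\ell_{i-1}+2$.

Then all the $\ell_i$ vanish within mean time $C(n+n')/r'$.

To see this, consider $S=\sum_{\ell_i\ge1}8^{-i}2^{\ell_i}$. A term of the second kind is at most half the preceding term. Terms of the first kind therefore carry at least $S/2$, and the drift of $S$ is at most $-r'S/4$. Hence $S\ne0$ at time $t$ with probability at most $8^n2^{n'}e^{-r't/4}$.

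### A.2 Proof of Lemma 1

The marks disappear in bounded mean time. Number the positive particles from the right. For $i\le n_+$, let $\ell_i$ be the number of sites without a $+$ to the right of particle $i$. For $n_+<i\le N$, let $\ell_i=0$ if site 1 holds $-$, and $\ell_i=N-n_+$ otherwise.

A negative particle at site 1 stays there, so A.1 applies with $r'=r$. After mean time $CN$, the positive particles are packed to the right, and either $n_+=N$ or site 1 holds $-$. Together with its mirror image, this describes a toy state. The last assertion of the lemma follows from Jensen's inequality. ∎

### A.3 Proof of Lemma 2

Prescribe a sequence $\omega$ of ring types, and a rule which forbids rings in certain configurations. Let $Q$ be the dynamics in which forbidden rings are deleted, while permitted rings occur at rate $2\beta$ and receive the prescribed types. Let $t_{\rm off}$ be the total forbidden time up to the last prescribed ring. The true process has the prescribed types, with no forbidden ring, with probability
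$$P_0(\omega)\,E_Q\,e^{-2\beta t_{\rm off}}\ge P_0(\omega)\exp(-2\beta E_Qt_{\rm off}).\tag{A.1}$$

Prescribe $l$ rings of type SE, and permit a ring only when site $N$ holds $+$. For $i\le l$, let $\ell_i\le l+1$ count the remaining moves of the $i$th positive particle from the right: its jumps, its exit, and the filling of the hole it leaves. Then A.1 applies with $r'=\beta$, and gives $E_Qt_{\rm off}\le Cl/\beta$. Apply (A.1), and then Lemma 1.

Site 1 never holds a hole, so no positive particle enters. If $l<k$, the initial holes stay to the left of the remaining positive particles, so there is no extra entry. This identifies the final state. ∎

### A.4 Proof of Lemma 3

Number the positive particles $1,\dots,K$ from the right, counting a $0^*$ at site 1 as particle $K$. Let $d_i\le N$ be the number of sites without a $+$ to the right of particle $i$, increased by 1 if site $N$ is marked. The $d_i$ have three properties.

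- They increase only at a right exit, after which $d_i'=d_{i+1}+2$.
- If $d_i\ge1$ and particle $i$ is not a $0^*$, then either $d_i$ decreases at rate at least $r$, or particle $i-1$ is adjacent and $d_{i-1}=d_i$. In the first case we call the particle *free*.
- For $K\ge3$, the right end is ready exactly when $d_2=0$.

Use (A.1), permitting a ring only when both ends are ready. By section 2.2, $(J,K)$ follows $\omega$ under $Q$. For a constant $B$ with $B\beta\le1/2$, put
$$W=\sum_i\rho^i(e^{B\beta d_i}-1),\qquad\bar W=\sum_{d_i\ge1}\rho^ie^{B\beta d_i}.$$

A blocked term of $\bar W$ is $\rho$ times the preceding term. Free particles therefore carry at least $(1-\rho)\bar W$, apart from the term of a $0^*$ at site 1. Moves other than rings thus give $W$ a drift at most $-cB\beta\bar W$, with a correction $CB\beta\rho^Ke^{B\beta N}$ while site 1 holds $0^*$. Each such mark lasts a mean time less than 1.

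A right ring increases $W$ by at most $C\bar W+CB\beta$. A left ring increases it by at most $\rho^Ke^{B\beta N}$.

Rings have rate at most $2\beta$. For $B$ large, the negative drift therefore absorbs the term $C\bar W$. Since $W=0$ initially and $W\geq0$, integration up to the $n$th ring gives
$$\beta\,E_Q\!\int\bar W\,dt\le C\beta n+Ce^{B\beta N}\sum_i\rho^{k_i}.$$
When the right end is not ready, $\bar W\ge\rho^2$. Adding the mirror estimate bounds $\beta E_Qt_{\rm off}$. Eq. (A.1) and Lemma 1 now give (2.1). ∎

## Appendix B

This appendix proves Lemma 5. Put $\lambda=e^{\mu/2}$, and fix $\kappa,\gamma$ with $1/\lambda<\kappa<\gamma<1$ and $\gamma>2b$. Since $\mu<\ln2$, we have $\gamma>1/2$.

We choose a large constant $B$, then a larger constant $A$, and finally $C_0$ large and $\beta_0$ small, with $B\beta_0\le1/2$. In B.1–B.3, the constants $c,C$ do not depend on these choices. Put
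$$g(k)=\beta+e^{B\beta N}(\gamma^k+\gamma^{N-k}).$$
For $m\le k\le N-m$, the last choices make $Ag(k)$ as small as we wish.

### B.1 A function of the particle numbers

For $j\ge0$ define
$$\phi(j,k)=\sum_{l\ge0}\lambda^lh(j+1,k+l),\qquad f(j,k)=\phi(j,k)\exp\Big(A\sum_{m<i\le\min(k,N-m)}g(i)\Big).$$

The series converges by (3.1) and (3.3), and $c\varepsilon_N\le\phi(0,N)\le C\varepsilon_N$. The function $\phi$ is harmonic for $j,k\ge1$, increases with $j$, and satisfies $\phi(j,k+1)\le\phi(j,k)/\lambda$. It follows that
$$f\ge b^k,\qquad f(j,k+1)\le\kappa f(j,k).\tag{B.1}$$
By (3.1), a step of the walk, or an increase of $j$ by one, multiplies $f$ by at most $1/b$.

Weight the steps of the walk by the ratios of $\phi$. As in Lemma 4, $k$ then decreases with probability at least $1/2$ and increases with probability at most $b$. Since $g(k+1)\le g(k)/\gamma$ and $b/\gamma<1/2$, we obtain
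$$(P-1)f\le-cA\,g(k)f\qquad(j\ge1,\ m<k\le N-m).\tag{B.2}$$

### B.2 The left end

Call a site a *vacancy* if it is not counted in $K$, and number the vacancies from the left. Let $e_i$ be the number of non-vacant sites to the left of vacancy $i$, with the value $K$ for $i>N-K$. Increase every $e_i$ by 1 if site 1 is marked. Put
$$\chi=(1-\gamma)\sum_{i\ge1}\gamma^{i-1}e^{B\beta e_i},\qquad F=f(J,K)\,\chi.$$

Let $\bar\chi$ be the part of $\chi$ coming from the terms with $e_i\ge1$. Then $1\le\chi\le Ce^{B\beta N}$ and $\chi-1\le\bar\chi$. Moreover $\bar\chi=\chi$ if site 1 holds $+$ or is marked. The moves act as follows.

- **A left exit** replaces $\chi$ by $e^{B\beta}\chi$ or by $e^{2B\beta}(\chi-1+\gamma)/\gamma$. The increase is at most $C\bar\chi+CB\beta\chi$.
- **An extra entry at site 1** multiplies $F$ by at most $\kappa e^{B\beta}/\gamma\le1-c$.
- **All other moves** leave each $e_i$ unchanged or lower it. If $e_i\ge1$ and $i<N-K$, then either $e_i$ decreases at rate at least $r$, or $e_{i-1}=e_i$. As in A.4, these moves give $\chi$ a drift at most $-cB\beta\bar\chi+CB\beta g(K)$. The last term accounts for the indices $i\ge N-K$.

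In particular, a ring multiplies $F$ by at most $C$.

Let $I$ be the indicator that site 1 holds an ordinary hole. We claim that, if site $N$ holds $+$ and $m<K\le N-m$,
$$\mathcal LF\le-cA\beta g(K)F-cFI.\tag{B.3}$$
There are three cases.

If site 1 holds $-$, every ring causes an exit. Then (B.2) and the list above give
$$\mathcal LF\le\beta f\,\big[-cAg\chi+(C-cB)\bar\chi+CBg\chi\big],$$
which suffices because $A\gg B\gg1$.

If site 1 holds $+$ or is marked, then $\mathcal LF\le(C-cB+CBg)\beta F$.

If site 1 holds an ordinary hole, then $\mathcal LF\le(C\beta-c)F$.

Since $Ag$ and $\beta$ are small, (B.3) follows in these two cases as well.

### B.3 The right end

Keep the notation $d_i$ of A.4. Let $z_i$ be the number of holes, other than $0^*$, to the right of particle $i$. Put $z=z_1$, except that $z=0$ when the last two sites read $+\,0^\circ$. Define
$$G=b^{-z}F,\qquad U_i=\rho^i\min\big(B\beta\,2^{d_i}b^{-z_i}F,\ e^{B\beta d_i}\big),\qquad U=\sum_{d_i\ge1}U_i,$$
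and finally
$$H=G+U.$$
By (B.1), $H\ge b^K$.

An extra entry at site $N$ multiplies $F$ by at most $1/b$, and lowers $z$ and every $z_i$ by one. Hence no move other than a ring increases $G$, or any existing term $U_i$.

**The term $G$.** If $d_2=0$, then $z=0$ before and after any move, and (B.3) applies. If $d_2\ge1$, then $z\le z_2$, and after a ring $z$ is at most the old value of $z_2$ plus one. Put $R=b^{-z_2}F\,\mathbf 1\{d_2\ge1\}$. For $m<K\le N-m$ we get
$$\mathcal LG\le-cA\beta g(K)G-cGI+C\beta R.\tag{B.4}$$
For $K>N-m$, the same bound holds with its first term replaced by $C\beta G$.

**The term $U$.** A blocked term equals $\rho$ times the preceding term, and the same argument attains both minima. When $d_i$ decreases, $U_i$ is multiplied by at most $e^{-B\beta}$. It is multiplied by at most $1/2$ if the minimum is attained by the first argument. This is the case for $i=1,2$ as long as $H<\rho^2$.

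If $d_2\ge1$, either particle 2 is free, or it is adjacent to particle 1, which is then free. The decreases of the $d_i$ therefore contribute a drift at most
$$-cB\beta U-cB\beta R+CB\beta\rho^Ke^{B\beta N}.$$

A ring multiplies each existing term by at most $C$. A right exit also activates the terms which had $d_i=0$, and their sum is at most $CB\beta F$. A new positive particle adds at most $\rho^Ke^{B\beta N}$. Altogether,
$$\mathcal LU\le(C-cB)\beta U-cB\beta R+CB\beta^2F+(CB\beta+\alpha I)\rho^Ke^{B\beta N}.\tag{B.5}$$

Since $\rho\le\gamma b$, eq. (B.1) gives $\rho^Ke^{B\beta N}\le\gamma^Ke^{B\beta N}F$. This is at most $g(K)F$, and for $K>m$ it is an arbitrarily small multiple of $F$.

### B.4 The bounds of Lemma 5

Add (B.4) and (B.5). For $B$ large, the terms in $R$ and in $U$ have negative coefficients. The terms in $I$ have a negative sum. For $A\gg B$ and $m<K\le N-m$, we are left with
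$$\mathcal LH\le-\beta g(K)F\le-\beta\gamma^{N-K}\phi(0,K)\le-c\beta\varepsilon_N(\gamma\lambda)^{N-K}.$$
This is the second bound of the lemma, with $\xi=\gamma\lambda>1$.

For $K>N-m$, the same addition gives $\mathcal LH\le C\beta G$. In this range $J\le m$ and $z\le m$. Since $f\le\Lambda\phi$ and $\chi\le\Lambda$,
$$G\le\Lambda\,b^{-3m}\phi(0,N)\le\Lambda\varepsilon_N.$$
This gives the first bound. It also gives $H(\oplus)\le\Lambda\varepsilon_N$, because $U=0$ at $\oplus$. ∎
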